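\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\codim{{\rm codim\,}}
\def\Re{{\rm Re\,}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The membership problem by division with remainder]
{The residue criterion for polynomial membership by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Andersson's theorem that a polynomial which
annihilates a certain residue current on $\P^n$ belongs to a given ideal,
with optimal degrees. The proof uses no cohomology and solves no
$\dbar$-equation. One integration by parts in $\C^{n+1}\setminus\{0\}$ gives
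a division with remainder, and the degree of the remainder is too low for it
to matter. The solutions so obtained are explicit in all cases of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a polynomial $\Phi$ in $\C^n$ is to be written as
\begin{equation}\label{member}
\Phi=F_1Q_1+\cdots+F_mQ_m,
\end{equation}
where the $F_j$ are given polynomials, not all zero. Even when this is
possible, the $Q_j$ may have to be of very high degree, \cite{MM}. The
classical theorems of Macaulay and Max Noether describe situations where one
can do much better. Andersson, \cite{A3}, derived both of them from a single
criterion, which we now recall.

Fix integers $d_1\ge\cdots\ge d_m\ge0$ with $d_j\ge\deg F_j$, write
$z=(z_0,z')\in\C^{n+1}$, and put $f_j(z)=z_0^{d_j}F_j(z'/z_0)$. Let
$L^k=\O(k)$ and $E=L^{-d_1}\oplus\cdots\oplus L^{-d_m}$. Then
$f=(f_1,\ldots,f_m)$ is a section of $E^*$ over $\P^n$. Its zero set $Z$
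supports a residue current $R^f$ with values in $\Lambda E$, defined in
Section~\ref{residue}. One says that $f$ is a complete intersection if
$\codim Z=m$.

\begin{thm}[Andersson]\label{main}
Let $\deg\Phi\le r$ and $\phi(z)=z_0^r\Phi(z'/z_0)$.

\noindent{\rm (i)} Suppose that
\begin{equation}\label{cond}
m\le n\quad\text{or}\quad r\ge d_1+\cdots+d_{n+1}-n.
\end{equation}
If $\phi R^f=0$, then \eqref{member} has a solution with
$\deg Q_j\le r-d_j$, and hence with $\deg F_jQ_j\le r$.

\noindent{\rm (ii)} If $f$ is a complete intersection and \eqref{member} has
a solution with $\deg Q_j\le r-d_j$, then $\phi R^f=0$.
\end{thm}

\begin{remark}
In \cite{A3} the bound is written $\deg F_jQ_j\le r$ in both parts. This is
the same as ours if $d_j=\deg F_j$. Otherwise $F_j$ must be counted as having
degree $d_j$ for (ii) to be true. Indeed, if $m=1$, $F_1=\Phi=1$, $d_1=1$ and
$r=0$, then $\phi R^f\neq0$ by (i).
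\end{remark}

The proof of (i) in \cite{A3} is cohomological. One solves a chain of
$\dbar$-equations on $\P^n$, which requires Dolbeault's theorem for currents
and the computation of the groups $H^q(\P^n,L^k)$. Later extensions, such as
\cite{W} and \cite{AW}, follow the same route. Integral formulas on $\P^n$
have also been used, but they take more work and give less. The formula in
\cite{A3} adds $d_1+\cdots+d_{\min(m,n+1)}$ to the degree. The one of
Andersson and G\"otmark, \cite{AG}, has no such loss, but when $m\le n$ it
requires that $r\ge d_1+\cdots+d_m-n$.

We shall instead leave $\P^n$ at once. Sections of $L^k$ are $k$-homogeneous
functions, so over $\C^{n+1}\setminus\{0\}$ all our bundles are trivial. There
$E$ has a frame $e_1,\ldots,e_m$ with $\delta_fe_j=f_j$, where $\delta_f$ is
contraction with $f$. We let the $e_j$ anticommute with each other and with
differentials. Then
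$$
\nabla_f=\delta_f-\dbar
$$
is an antiderivation and $\nabla_f^2=0$, on $\P^n$ as well as on
$\C^{n+1}\setminus\{0\}$. The cohomology is replaced by the following
statement, which comes from the Cauchy formula for the ball and one
integration by parts.

\begin{thm}\label{division}
Let $\phi$ be a polynomial in $\C^{n+1}$. Assume that $\nabla_fv=\phi$ in
$\C^{n+1}\setminus\{0\}$ for some $(0,*)$-current $v$ with values in
$\Lambda E$. Then
\begin{equation}\label{rem}
\phi=f_1q_1+\cdots+f_mq_m+p
\end{equation}
in the unit ball, where the $q_j$ are holomorphic. Here $p=0$ if $m\le n$,
and otherwise $p$ is a polynomial of degree at most $\sum_1^{n+1}(d_j-1)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The current $R^f$ comes with a current $U^f$ such that
$\nabla_fU^f=1-R^f$, see Proposition~\ref{current}. If $\phi R^f=0$, then
$\nabla_f(\phi U^f)=\phi$. Currents can be pulled back under the holomorphic
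submersion $\C^{n+1}\setminus\{0\}\to\P^n$, and this preserves bidegree and
commutes with $\nabla_f$. Thus \eqref{rem} holds. By \eqref{cond}, $p$ has no
term of degree $r$. Comparing the terms of degree $r$ in the Taylor series at
the origin we get $\phi=\sum f_j\tilde q_j$, where $\tilde q_j$ is the
homogeneous part of $q_j$ of degree $r-d_j$. Now take
$Q_j(z')=\tilde q_j(1,z')$.

(ii) Homogenizing \eqref{member} we get $\phi=\sum f_j\tilde q_j$ with
homogeneous polynomials $\tilde q_j$, and $f_jR^f=0$ by
Proposition~\ref{current}.
\end{proof}

The same argument gives the more general theorem in \cite{A3} about the whole
Koszul complex. The necessary condition $\delta_f\phi=0$ is tacitly assumed
there.

\begin{thm}[Andersson]\label{koszul}
Let $\ell\ge0$, and suppose that $m\le n+\ell$ or
$r\ge d_1+\cdots+d_{n+\ell+1}-n$. Let
$\phi\in\O(\P^n,\Lambda^\ell E\otimes L^r)$ satisfy $\delta_f\phi=0$. The
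equation $\delta_f\psi=\phi$ is solvable in
$\O(\P^n,\Lambda^{\ell+1}E\otimes L^r)$ precisely when there is a smooth
$(0,*)$-form $w$ near $Z$, with values in $\Lambda E\otimes L^r$, such that
$\nabla_f(w\w R^f)=\phi\w R^f$.
\end{thm}

Section~\ref{residue} contains the definition of $R^f$ and proofs of the two
known properties used above. Theorems~\ref{division} and~\ref{koszul} are
proved in Section~\ref{integral}. Besides the Cauchy formula, the only theorem
we quote is Hironaka's, on which the definition of $R^f$ already rests.

\section{The residue current of $f$}\label{residue}

The material in this section is due to Passare, Tsikh and Yger, \cite{PTY},
and Andersson, \cite{A2}. We include a condensed version of their arguments,
so that no residue theory has to be assumed.

Let $s=\sum|z|^{-2d_j}\bar f_je_j$. This is a smooth section of $E$ over
$\P^n$, and $\delta_fs=\|f\|^2=\sum|z|^{-2d_j}|f_j|^2$. Outside $Z$ the even
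form $\nabla_fs=\|f\|^2-\dbar s$ is invertible, and we put
$$
u=\frac{s}{\nabla_fs}=\sum_{k=1}^m\frac{s\w(\dbar s)^{k-1}}{\|f\|^{2k}}.
$$
Since $\nabla_f^2=0$ we have $\nabla_fu=1$. If $\Re\lambda$ is large, the
forms $U^\lambda=\|f\|^{2\lambda}u$ and $R^\lambda=\dbar\|f\|^{2\lambda}\w u$
are of class $C^1$ on $\P^n$, and
\begin{equation}\label{lambda}
\nabla_fU^\lambda=\|f\|^{2\lambda}-R^\lambda.
\end{equation}
A lower index $k$ will denote the component in $\Lambda^kE$.

\begin{prop}\label{current}
As currents, $U^\lambda$ and $R^\lambda$ continue analytically to a half-plane
$\Re\lambda>-\epsilon$. Their values $U^f$ and $R^f$ at $\lambda=0$ satisfy
$$
\nabla_fU^f=1-R^f.
$$
If $f$ is a complete intersection, then $f_jR^f=0$ for each $j$.
\end{prop}

It follows that $\nabla_fR^f=0$. Clearly $R^f$ vanishes outside $Z$.

\begin{proof}
By Hironaka's theorem, \cite{H}, there is a compact complex manifold $X$ and a
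modification $\mu\colon X\to\P^n$ such that locally on $X$, in suitable
coordinates $t$, we have $\mu^*f=t^af'$. Here $t^a$ is a monomial and $f'$ is
holomorphic without zeros. Then $\mu^*s$ is $\bar t^a$ times a smooth section,
so
$$
\mu^*U_k^\lambda=\frac{|t^a|^{2\lambda}}{t^{ka}}\,\|f'\|^{2\lambda}\gamma_k
$$
with $\gamma_k$ smooth. For large $\Re\lambda$,
$$
\frac{|t^a|^{2\lambda}}{t^{ka}}=
\prod_{i=1}^n\prod_{\nu=1}^{ka_i}\frac{1}{a_i\lambda+\nu}\cdot
\Big(\frac{\partial}{\partial\bar t}\Big)^{ka}
\Big[|t^a|^{2\lambda}\frac{\bar t^{ka}}{t^{ka}}\Big].
$$
If $\epsilon$ is small and $\Re\lambda>-\epsilon$, the product has no poles
and the function in brackets is locally integrable. Hence $\mu^*U^\lambda$
continues to this half-plane as a current on $X$, and its direct image
$U^\lambda$ does so on $\P^n$. For the same $\lambda$ the function
$\|f\|^{2\lambda}$ is integrable. The first two statements now follow from
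\eqref{lambda}.

Assume that $\codim Z=m$. Let $k<m$, and let $\xi$ be a smooth $(n,n-k)$-form
on $\P^n$ with values in $\Lambda^kE^*$. We claim that
$$
\theta=\mu^*(\dbar\log\|f\|^2\w\xi)
=\Big(\sum_i a_i\frac{d\bar t_i}{\bar t_i}+\dbar\log\|f'\|^2\Big)\w\mu^*\xi
$$
extends smoothly to $X$. Locally $\xi$ is a sum of smooth forms times
$\bar\omega$, with $\omega$ a holomorphic $(n-k)$-form. If $a_i>0$, then $\mu$
maps $\{t_i=0\}$ into $Z$. Since $\dim Z<n-k$, the pullback of $\mu^*\omega$ to
$\{t_i=0\}$ vanishes. Thus each term in $\mu^*\omega$ has a factor $t_i$ or
$dt_i$, so $(dt_i/t_i)\w\mu^*\omega$ is holomorphic. The claim follows by
conjugation. Now
$$
\int_{\P^n}R_k^\lambda\w\xi=\pm\lambda\int_X\mu^*U_k^\lambda\w\theta,
$$
and the last integral is holomorphic at $\lambda=0$. Therefore $R_k^f=0$. This
shows that $R^f$ takes values in $\Lambda^mE$, and so
$f_jR^f=\nabla_f(e_j\w R^f)=0$.
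\end{proof}

\section{Integral representation with a remainder}\label{integral}

From now on $\zeta$ is the variable in $\C^{n+1}$ and $z$ is a parameter with
$|z|<1$. Let $\delta_{\zeta-z}$ be contraction with
$\sum(\zeta_k-z_k)\partial/\partial\zeta_k$, and let $\delta_{f(z)}$ be the
contraction $e_j\mapsto f_j(z)$. Then
$$
D=\delta_{f(z)}+\delta_{\zeta-z}-\dbar
$$
is an antiderivation and $D^2=0$. With $b=\sum\bar\zeta_kd\zeta_k$, the form
$$
K=\frac{b}{Db}=\sum_{k=1}^{n+1}K_k,\qquad
K_k=\frac{b\w(\dbar b)^{k-1}}{(|\zeta|^2-\bar\zeta\cdot z)^k},
$$
is smooth for $|\zeta|>|z|$ and holomorphic in $z$, and $DK=1$. The Cauchy
formula for the ball, see, e.g., \cite[Ch.~IV]{R}, states that
\begin{equation}\label{cauchy}
\phi(z)=\frac{1}{(2\pi i)^{n+1}}\int_{|\zeta|=\rho}\phi K_{n+1},
\qquad \rho>|z|,
\end{equation}
for each entire function $\phi$.

Since we deal with currents, we average over $\rho$. Let $\chi$ be a smooth
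function of $|\zeta|$ that is $0$ for $|\zeta|\le1$ and $1$ for $|\zeta|\ge2$.
For a current $\gamma=\sum\gamma_J\w e_J$, where
$e_J=e_{j_1}\w\cdots\w e_{j_k}$, we put
$$
\la\gamma\ra=\frac{1}{(2\pi i)^{n+1}}\sum_J
\Big(\int\dbar\chi\w\gamma_J\Big)e_J.
$$
Only the part of $\gamma_J$ of bidegree $(n+1,n)$ contributes. Hence
$\la\delta_{\zeta-z}\gamma\ra=0$. Also $\la\dbar\gamma\ra=0$, by integration
by parts. Since $2n+1$ is odd, we get
\begin{equation}\label{stokes}
\la D\gamma\ra=-\delta_{f(z)}\la\gamma\ra.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{division}]
The Hefer forms
$$
h_j=\sum_{k=0}^n\Big(\int_0^1
\frac{\partial f_j}{\partial\zeta_k}\big(z+\tau(\zeta-z)\big)\,d\tau\Big)d\zeta_k
$$
are polynomials in $(\zeta,z)$ of degree at most $d_j-1$, and
$\delta_{\zeta-z}h_j=f_j(\zeta)-f_j(z)$. Let $H$ be the substitution
$e_j\mapsto e_j+h_j$. Thus, if $v=\sum v_J\w e_J$, then
$$
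Hv=\sum_Jv_J\w(e_{j_1}+h_{j_1})\w\cdots\w(e_{j_k}+h_{j_k}).
$$
We have $D(e_j+h_j)=f_j(\zeta)=\nabla_fe_j$. Moreover
$Dv_J=-\dbar v_J=\nabla_fv_J$, because $v_J$ contains no $d\zeta_k$. By
Leibniz' rule, $DHv=H\nabla_fv=H\phi$, and so
$$
D(K\w Hv)=Hv-K\w H\phi.
$$
Here $H\phi=\phi$, so $\la K\w H\phi\ra=\phi(z)$ by \eqref{cauchy}. Now
\eqref{stokes} gives
\begin{equation}\label{formula}
\phi(z)=\delta_{f(z)}\la K\w Hv\ra+\la Hv\ra.
\end{equation}

The scalar component of \eqref{formula} is \eqref{rem}, where $q_j$ is the
coefficient of $e_j$ in $\la K\w Hv\ra$. It is holomorphic, being the action
of $v$ on test forms that depend holomorphically on $z$. A term in $Hv$ has
bidegree $(n+1,n)$ only if it contains exactly $n+1$ of the $h_j$. Therefore
$$
p(z)=\sum_{|J|=n+1}\la v_J\w h_{j_1}\w\cdots\w h_{j_{n+1}}\ra.
$$
This sum is empty if $m\le n$. Otherwise it is a polynomial of degree at most
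$\sum_1^{n+1}(d_j-1)$, since $z$ occurs only in the $h_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{koszul}]
If $\delta_f\psi=\phi$ we can take $w=\psi$, since $\nabla_fR^f=0$.
Conversely, given $w$, let $v$ be the pullback of $U^f\w\phi+w\w R^f$. Then
$\nabla_fv=\phi$. The coefficients of $H\phi$ contain no $d\bar\zeta_k$, so only
$K_{n+1}$ contributes to $\la K\w H\phi\ra$. Since $K_{n+1}\w h_j=0$, we still
have $\la K\w H\phi\ra=\phi(z)$, and \eqref{formula} follows as before.

Give each $z_k$ weight $1$ and $e_j$ weight $d_j$. Then
$\O(\P^n,\Lambda E\otimes L^r)$ consists of the polynomials in $z$ and $e$ of
weight $r$, and $\delta_{f(z)}$ preserves weights. The component of
$\la Hv\ra$ in $\Lambda^\ell E$ comes from the terms with $|J|=n+\ell+1$ in
which $n+1$ of the $e_j$ are replaced by $h_j$. It is therefore zero if
$m\le n+\ell$, and otherwise its terms have weight at most
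$\sum_1^{n+\ell+1}d_j-(n+1)<r$. Thus we can take as $\psi$ the part of
$\la K\w Hv\ra$ of weight $r$ in $\Lambda^{\ell+1}E$.
\end{proof}

\begin{remark}
The solution in Theorem~\ref{main}~(i) is explicit, for all $r$ that satisfy
\eqref{cond}. The homogenization of $Q_j$ is the part of degree $r-d_j$ of the
coefficient of $e_j$ in $\la K\w H(\phi U^f)\ra$.
\end{remark}

The ingredients of \eqref{formula} are not new. In one variable it is
Hermite's formula for quotient and remainder. Division formulas with Hefer
forms go back to Weil and to Berndtsson, \cite{B}. The calculus with
$\delta_{\zeta-z}-\dbar$ is from \cite{A1}. The closest relative of
\eqref{formula} is Andersson's local division formula, \cite{A2}, in the form
given in \cite[Sections~2 and~3]{A4}, where both $\dbar\chi\w K$ and, in other
notation, the operator $H$ occur. Counting the degree of a Hefer determinant
is a classical device in the theory of Grothendieck residues, see, e.g.,
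\cite{BGVY}. Henkin and Polyakov, \cite{HP}, study projective complete
intersections by means of integrals over spheres in $\C^{n+1}$.

What we add is the observation that the local formula can be used with a
current that is defined only outside the origin in $\C^{n+1}$. The whole
obstruction to global division is then the polynomial $p$, and \eqref{cond}
ensures that it has no term of degree $r$.

\end{document}
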